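# Subgraph counting in bounded expansion classes with a linear exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

We count the induced copies of an $h$-vertex pattern in an $n$-vertex host graph $G$ deterministically in time $(hd)^{O(h)}n$. Here $d$ bounds the edge density of the graphs that occur in $G$ with their edges subdivided into paths of length at most $h/3$. Only the two graphs are needed as input. Since $d\le \operatorname{col}_{\lfloor h/3\rfloor}(G)$, this lowers the exponent in the bound $O(4^{h^2}h\operatorname{col}_h(G)^{h^2}n)$ of Reidl and Sullivan from quadratic to linear. The depth $h/3$ cannot be reduced unless triangles can be detected in linear time.

For counting homomorphisms, and for randomised detection of subgraphs and induced subgraphs, we obtain time $d^{O(h)}n$. This is $2^{O(h)}n$ on every class that excludes a topological minor. We do not reach this bound for exact induced counting. We show that reaching it would give a $2^{O(k\log\log k)}$-time algorithm for sparse constraint satisfaction with $k$ variables and $k$ values.

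The algorithms rest on a new vertex ordering, which also gives a single-exponential bound on the weak colouring numbers.

## 1 Introduction

Given a *pattern* graph $H$ on $h\ge3$ vertices and a *host* graph $G$ on $n$ vertices, we ask how many induced subgraphs of $G$ are isomorphic to $H$. For unrestricted hosts the problem is #W[1]-hard, already for cliques [11]. For hosts from a class of bounded expansion, Nešetřil and Ossona de Mendez [19] showed that time $f(h)\,n$ suffices. This paper is about the factor $f$, and about how much sparsity is needed.

The first algorithms used low treedepth colourings [19] or fraternal augmentations [10]. Reidl and Sullivan [23] replaced these by a single ordering of the host and obtained the bound $O(4^{h^2}h\operatorname{col}_h(G)^{h^2}n)$. The exponent $h^2$ arises twice, from their inclusion-exclusion and from approximating the ordering. Lokshtanov, Panolan, Saurabh, Xue and Zehavi [15] treat more general problems in time $2^{h^{O(1)}}n$ on classes of exponential expansion. Paul-Pena and Seshadhri [21], building on work for degenerate hosts [3, 6], determined up to which depth the host must be sparse for a fixed pattern to be countable in linear time. They do not optimise the dependence on the parameters.

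Much better bounds are known for special hosts. Dorn [8] gave a $2^{O(h)}n$ algorithm for planar graphs, and Patel and Regts [20] count induced subgraphs in time $\Delta^{O(h)}n$ when the maximum degree is $\Delta$. Subexponential algorithms with a polynomial dependence on $n$ exist for planar hosts [18] and, for restricted patterns, for minor-free hosts [17]. For the classes into which homomorphisms can be found in single-exponential time, see [5].

Let $d_r(G)$ bound the density of the graphs that occur in $G$ as subdivisions with paths of length at most $r$ (Definition 1), and let $d=d_{\lfloor h/3\rfloor}(G)$. We prove the following.

- Induced subgraphs and subgraphs can be counted in time $(hd)^{O(h)}n$ (Theorem 2). On classes of polynomial expansion this is $2^{O(h\log h)}n$, where the bound of [23] has an exponent at least quadratic in $h$.
- Homomorphisms can be counted, and subgraphs and induced subgraphs detected by a randomised algorithm, in time $d^{O(h)}n$ (Theorem 3 and Corollary 2). Hosts without a subdivision of $K_t$ have $d=O(t^2)$ [4], so the time for them is $t^{O(h)}n$.
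- Every graph satisfies $\operatorname{wcol}_r(G)\le(100\,d_r(G))^{2r}$, and an ordering achieving $d_r(G)^{O(r)}$ can be computed in time $d_r(G)^{O(r)}n$ (Corollary 1). The best general bound we know of is $(r\,d_{2r-1}(G))^{O(r)}$, obtained through admissibility [13, 24].

The natural goal is time $d^{O(h)}n$ for exact induced counting as well. We neither prove nor refute it, but Proposition 2 identifies an obstacle.

The main new idea is a potential function for ordering the host. It controls whole tuples of reachable vertices, so that each vertex of the pattern costs only a factor $d^{O(1)}$. Other ingredients are borrowed. Greedy elimination certified by dense subdivisions goes back to [9, 13], and decomposing the pattern along elimination trees is the approach of [23]. Covering an acyclic digraph by the sets reachable from its sources is Bressan's idea [6]. We handle non-edges with the Mayer expansion, grouping its terms by spanning trees in the manner of Penrose [22].

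Section 2 fixes notation. We construct the ordering in Section 3, decompose the pattern in Section 4, and combine the two in Section 5. Section 6 discusses how far the results can be improved.

## 2 Preliminaries

### Orderings and reachability

Graphs are finite and simple, and $V=V(G)$. We write $X+x$ and $X-x$ for adding and removing an element. The set $N(C)$ consists of the vertices outside $C$ that have a neighbour in $C$.

Fix a linear ordering of $V$. The *left neighbours* of $v$ are its neighbours smaller than $v$. A vertex $x$ is *weakly $r$-reachable* from $v$ if it is the minimum of some $v$–$x$ path of length at most $r$. It is *strongly $r$-reachable* if the path can be chosen with all inner vertices larger than $v$. The numbers $\operatorname{wcol}_r(G)$ and $\operatorname{col}_r(G)$ are the sizes of the largest weakly and strongly reachable sets, minimised over all orderings [14].

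### Shallow subdivisions

**Definition 1 (Density at depth $r$).** Let $d_r(G)$ be the least integer $d\ge2$ with the following property: if $G$ contains a subdivision of a graph $F$ in which every edge becomes a path of length at most $r$, then $|E(F)|\le d\,|V(F)|$.

In the notation of [19], $d_r(G)=\max\{2,\lceil\widetilde\nabla_{(r-1)/2}(G)\rceil\}$. A class has bounded expansion exactly when every $d_r$ is bounded on it [19].

If $G$ has an edge, then $d_r(G)\le\operatorname{col}_r(G)$. To see this, take the largest branch vertex $v$ of such a subdivision. On each path leaving $v$, the first vertex smaller than $v$ is strongly $r$-reachable from $v$, and these vertices are distinct. Hence $F$, and likewise each of its subgraphs, has a vertex of degree less than $\operatorname{col}_r(G)$.

### Conventions

We work on a word RAM. The host is given by adjacency lists and has at most $d_1(G)\,n$ edges. Our numbers occupy $(hd)^{O(1)}$ words, so the cost of arithmetic is absorbed in all bounds. The pattern has vertex set $[h]$ and need not be connected.

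## 3 Ordering the host graph

Fix integers $1\le r\le\ell$ and $d\ge2$, and put
$$\varepsilon=\frac1{100d},\qquad \lambda=\varepsilon^{-2}.$$
We build the ordering from its largest vertex downwards. At any time, $L\subseteq V$ is the set of vertices not yet placed and $U=V\setminus L$.

**Definition 2 (Trace).** Consider words whose symbols are *stars* $*$ and *letters* from $L$. Such a word is an *$L$-trace from* $u\in V$ if

1. it has length at most $\ell$, has $j\le r-1$ stars, and ends in a letter; and
2. there is a walk $u=u_0,u_1,\dots,u_j$ with $u_1,\dots,u_j\in U$ such that every letter preceded by exactly $i$ stars is a neighbour of $u_i$.

A trace is *primitive* if it is a single letter or begins with a star.

Thus a star moves the walk by one step, and a letter names a neighbour in $L$ of the current vertex. A trace is only the word, and many walks may realise it.

A word of length $m$ has *weight* $g(m)=4m^2\lambda^{-m}$, and we write $g(\sigma)$ for $g(|\sigma|)$. For $a,b\ge1$ we have
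$$g(a+b)\le \frac{g(a)\,g(b)}{\min(a,b)^2}. \tag{1}$$
Let $w_L(u)$ be the total weight of the $L$-traces from $u$, and $p_L(u)$ the total weight of the primitive ones. We call $L$ *safe* if $w_L(u)\le\varepsilon$ for all $u\in U$. A vertex $v\in L$ is *light* if $p_L(v)\le\varepsilon/2$. Note that $V$ is safe.

### Removing light vertices

**Lemma 1.** *If $L$ is safe and $v\in L$ is light, then $L'=L-v$ is safe.*

*Proof.* Let $\tau$ be an $L'$-trace from $v$ and fix a walk realising it. Cut $\tau$ after every letter read at $v$ and after every star that leads to $v$. Replace each such star by the letter $v$. Every piece is now a primitive $L$-trace from $v$. The pieces determine $\tau$, because $\tau$ does not contain the letter $v$. By (1),
$$w_{L'}(v)\le\sum_{k\ge1}p_L(v)^k\le\varepsilon .$$

Now take $u\in U$ and an $L'$-trace from $u$. If its walk avoids $v$, it is an $L$-trace without the letter $v$. Otherwise write it as $\alpha*\tau$, where the displayed star is the first step to $v$. Then $\alpha v$ is an $L$-trace from $u$, the word $\tau$ is an $L'$-trace from $v$, and the weight is at most $g(\alpha v)g(\tau)$. Since $w_{L'}(v)\le1$, the traces of this second kind weigh no more than the $L$-traces from $u$ that end in $v$. Hence $w_{L'}(u)\le w_L(u)\le\varepsilon$. ∎

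The next lemma supplies light vertices. It is the only place where sparsity enters the construction.

**Lemma 2.** *If $d\ge d_r(G)$ and $L$ is safe, then $\sum_{v\in L}p_L(v)\le 0.4\,\varepsilon|L|$.*

*Proof.* Single letters contribute $2|E(G[L])|\,g(1)\le 8d\varepsilon^2|L|$.

Call a pair $(v,\sigma)$ an *item* if $v\in L$ and $\sigma$ is an $L$-trace from $v$ that begins with a star. Its weight is $g(\sigma)$, and its letters are $v$ together with the letters of $\sigma$. For each item fix a realising walk $v,u_1,\dots,u_j$.

For a position $i\in[j]$, write $\sigma=\alpha\tau$, where $\alpha$ ends with the $i$-th star. Let $\beta$ be the reverse of $\alpha$ with its last symbol replaced by $v$. Both $\beta$ and $\tau$ are $L$-traces from $u_i$, and together they determine the item. Call $\min(|\beta|,|\tau|)$ the *depth* of position $i$. An item has at most two positions of each depth. Safety and (1) give the following for all $u\in U$ and $k\ge1$:
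$$\text{the items that visit $u$ at depth at least $k$ have total weight at most }\varepsilon^2/k^2. \tag{2}$$
In particular, every item weighs at most $\varepsilon^2$.

We distribute items among unordered pairs of vertices of $L$. The *load* of a pair is the total weight assigned to it so far. Going through the items in any order, assign each to a pair of two distinct letters of it whose load is below $\varepsilon^2$, if such a pair exists. All final loads are below $2\varepsilon^2$.

**Claim.** *For every $X\subseteq L$, the pairs inside $X$ have total load at most $24d\varepsilon^2|X|$.*

*Proof of the claim.* Select each item assigned to a pair inside $X$ independently, with probability equal to its weight divided by $12\varepsilon^2$. Discard a selected item $I$ if some other selected item

- is assigned to the same pair, or
- visits at depth at least $k$ a vertex that $I$ visits at depth $k$, for some $k$.

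By (2) and the bound on the loads, a selected item is discarded with probability at most $\frac1{12}\big(2+2\sum_{k\ge1}k^{-2}\big)<\frac12$.

The surviving items have distinct pairs. Their walks are disjoint in $U$, since of two items that visit the same vertex, the one visiting it at smaller or equal depth is discarded. Each survivor yields a path of length at most $j+1\le r$ that joins its pair and has its inner vertices among $u_1,\dots,u_j$. These paths form a subdivision of a graph on $X$, so at most $d|X|$ items survive. The expected number of survivors is at least the total load divided by $24\varepsilon^2$. This proves the claim.

The assigned items therefore weigh at most $24d\varepsilon^2|L|$. Let $F$ be the graph on $L$ formed by the pairs of final load at least $\varepsilon^2$. By the claim, every $X\subseteq L$ spans at most $24d|X|$ edges of $F$. So $L$ can be listed such that each vertex has at most $48d$ earlier neighbours in $F$.

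The letters of an unassigned item form a clique in $F$. Let $x$ be the last of them in this list, and let $|\sigma|=m\ge2$. The item is determined by $m$ symbols, namely $v$ and the symbols of $\sigma$ after the first. Each is a star, $x$, or an earlier neighbour of $x$. There are thus at most $(50d)^m|L|$ such items. As $50d/\lambda=\varepsilon/2$, the unassigned items weigh at most
$$|L|\sum_{m\ge2}4m^2(\varepsilon/2)^m\le5\varepsilon^2|L|.$$
The three contributions sum to $(32d+5)\varepsilon^2|L|\le0.4\,\varepsilon|L|$. ∎

### Computing the ordering

For an ordering of $V$, let $L_v$ be the set of vertices smaller than $v$. The ordering is *good* for $r,\ell,d$ if $w_{L_v}(v)\le\varepsilon$ for every $v$. In a good ordering,
$$\text{there are at most $\lambda^m$ $L_v$-traces from $v$ of length at most $m$,} \tag{3}$$
because each of them weighs at least $\lambda^{-m}$.

**Theorem 1.** *Every graph $G$ has a good ordering for $r,\ell$ and $d=d_r(G)$. Given $G$, $r$ and $\ell$, one can compute a number $d<2d_r(G)$ and a good ordering for $r,\ell,d$ in time $d_r(G)^{O(\ell)}n$.*

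*Proof.* For existence, start with $L=V$ and repeatedly remove a light vertex, placing it above all vertices that remain. Lemmas 1 and 2 show that this never gets stuck and that the result is good.

The algorithm tries $d=2,4,8,\dots$. For each $v\in L$ it keeps the list of primitive traces from $v$, which initially consists of the neighbours of $v$. It works in rounds. A round first tests the inequality of Lemma 2, and if that fails, the algorithm restarts with the next $d$. Only light vertices are removed, so $L$ stays safe, and the test cannot fail once $d\ge d_r(G)$.

If the test succeeds, at least $|L|/5$ vertices are light. The lists have at most $\lambda^\ell|L|$ entries in total, and a light vertex has at most $\lambda^\ell$. Join two light vertices if one occurs in the list of the other. This graph has an orientation of outdegree at most $\ell\lambda^\ell$, so greedy colouring finds an independent set $X$ of size at least $\lambda^{-O(\ell)}|L|$. We remove the vertices of $X$ one by one.

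When $v$ is removed, the entries containing $v$ disappear. The list of a vertex $x\ne v$ gains the words $\alpha*\tau$ that obey the bounds on length and stars, where $\alpha v$ is in the list of $x$, the word $\alpha$ avoids $v$, and $\tau$ is an $(L-v)$-trace from $v$. Both parts can be generated from the list of $v$ alone.

- The word $\alpha v$ is in the list of $x$ if and only if $\alpha'x$ is in the list of $v$. Here $\alpha'$ arises from $\alpha$ by reversing everything after the first symbol, and is empty if $\alpha$ is.
- The words $\tau$ are obtained by undoing the cutting in Lemma 1. Concatenate entries of the list of $v$, each of which is a single letter or ends in its only occurrence of $v$. Append an entry without $v$, and turn every $v$ into a star. The products of weights over all concatenations sum to at most $\varepsilon$, so at most $\lambda^\ell$ of them have length at most $\ell$.

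This takes time $\lambda^{O(\ell)}$. The vertex $x$ and all letters of the new entries occur in the list of $v$ and differ from $v$, so they lie outside $X$. Consequently the lists of the other vertices of $X$ do not change, and these vertices stay light.

We may therefore postpone the deletions and the removal of duplicates to the end of the round. After renumbering $L$, radix sort performs both in time $\lambda^{O(\ell)}|L|$. Each round removes a $\lambda^{-O(\ell)}$ fraction of $L$, so the total time is $\lambda^{O(\ell)}n$. ∎

**Corollary 1.** *For all $G$ and $r$ we have $\operatorname{wcol}_r(G)\le(100\,d_r(G))^{2r}$. An ordering in which all weakly $r$-reachable sets have size at most $(200\,d_r(G))^{2r}$ can be computed in time $d_r(G)^{O(r)}n$.*

*Proof.* Take a good ordering with $\ell=r$. Cut a path from $v$ to a weakly reachable vertex at its successive minima. A piece of length $m$ from $x$ to $x'$ gives the $L_x$-trace $*^{m-1}x'$ from $x$. Summed over all non-empty sequences of such traces that start at $v$, the products of weights total at most $\sum_{k\ge1}\varepsilon^k\le2\varepsilon$. A sequence of total length at most $r$ contributes at least $\lambda^{-r}$. Hence at most $1+2\varepsilon\lambda^r\le\lambda^r$ vertices are weakly reachable from $v$. ∎

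## 4 Pattern decomposition

From now on $\rho=\lfloor h/3\rfloor$, and $G$ carries the ordering that Theorem 1 computes for $r=\rho$ and $\ell=h$. Thus $\lambda=O(d_\rho(G)^2)$.

A partial map $\phi$ from $[h]$ to $V$ orders its domain: we put $i\prec j$ if $(\phi(i),i)$ is lexicographically smaller than $(\phi(j),j)$. For sets, $B\prec C$ means that $b\prec c$ for all $b\in B$ and $c\in C$. We say that $\phi$ *fits* a graph if it maps the ends of each edge to equal or adjacent vertices.

### Caps and blocks

Let $D$ be any graph on $[h]$ and let $\phi\colon[h]\to V$.

**Definition 3 (Cap, core).** A *cap* is a non-empty set $C$ such that $D[C]$ is connected and $N_D(C)\prec C$. It is *small* if $|C|<\rho$. The *core* is the set of vertices that lie in no small cap.

Caps are the subtrees of the elimination forest of $D$ under $\prec$. A cap containing $z$ contains every path that starts at $z$ and uses only vertices $\succeq z$. Two caps that intersect or are adjacent are nested. Hence the components left after deleting the core are the maximal small caps.

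**Definition 4 (Blocks).** Let $Z\subseteq[h]$ be such that every component $C$ of $D-Z$ is a small cap. We call $C$ *loose* if $N_D(C)=\varnothing$. Otherwise its *parent* is the $\prec$-largest vertex of $N_D(C)$. For $z\in Z$, the *block* $M_z$ consists of $z$ and all components with parent $z$. Let $O_z$ be the set of all $b\in Z$ with $b\prec z$ that have a neighbour in $M_z$. The *block digraph* has vertex set $Z$ and the arcs $z\to b$ for $b\in O_z$.

The block digraph is acyclic. The next lemma explains the depth $h/3$.

**Lemma 3.** *A set $Z$ as in Definition 4 is the core if and only if every source $s$ of its block digraph satisfies $|M_s|\ge\rho$. In that case there are at most five sources. If there are at least three, then at most two vertices of $Z$ are not sources.*

*Proof.* Let $s$ be a source. It has no larger neighbour in $Z$, and it is the parent of every adjacent component of $D-Z$. Thus $M_s$ is a cap. If $Z$ is the core, this cap is not small.

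Conversely, $Z$ always contains the core. If it is larger, some small cap $C$ meets $Z$. Let $z$ be the largest vertex of $C\cap Z$. Then $C$ contains $M_z$. It also contains every $z'$ with an arc $z'\to z$, because $z$ is joined to $z'$ through $M_{z'}$, whose vertices are all larger than $z$. So $z$ is a source, and $|M_z|<\rho$.

The last two statements hold because the blocks are disjoint and $h\le3\rho+2$. ∎

### Counting boundaries

We now bound the number of places where the boundary of a block can lie. The exponent is linear in the size of the block and its boundary, so these costs add up over disjoint blocks.

**Lemma 4.** *Let $M,O\subseteq[h]$ be disjoint, $z\in M$ and $v\in V$. Let $T$ be a tree on $M\cup O$ in which every vertex of $O$ is a leaf attached to $M$, and every component of $T[M]-z$ has fewer than $\rho$ vertices. Consider the maps $\phi\colon M\cup O\to V$ that fit $T$ and satisfy $\phi(z)=v$ and $O\prec z\prec M-z$. They have at most*
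$$(2\lambda)^{2|M|+|O|}$$
*distinct restrictions to $O$. Taken over all such trees $T$, there are at most $(2h\lambda)^{2|M|+|O|}$ restrictions.*

*Proof.* Fix the subset of $O$ that is mapped to $v$ and disregard it from now on. There are at most $2^{|O|}$ choices.

For a component $C$ of $T[M]-z$, the tree $T[C+z]$ has a closed walk from $z$ of length $2|C|$ that visits all its vertices. Its first half and its reversed second half are walks from $z$ of length $|C|\le\rho-1$. Together with the trivial walk at $z$, we obtain walks of total length less than $2|M|$ that cover $M$. Assign each remaining $b\in O$ to one position of one walk at which its neighbour is visited. None of this depends on $\phi$.

Given $\phi$, follow a walk to which some vertex has been assigned. Write a star for each step at which the image changes, and write $\phi(b)$ for each assigned $b$, in a fixed order. Drop trailing stars. The walk is mapped to vertices $\ge v$ and all letters are $<v$, so the result is an $L_v$-trace from $v$. Its length is at most the length of the walk plus the number of assigned vertices, which is at most $h$.

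These traces determine $\phi|_O$, so the first bound follows from (3). The second follows because there are at most $h^{|M|+|O|}$ trees $T$. ∎

### Combining counts

Lemma 3 leaves only very simple ways in which the parts reachable from different sources can overlap.

**Lemma 5.** *Let $K_1,\dots,K_k$ cover $Z\subseteq[h]$, where $k\le5$. Suppose that $k\le2$, or that at most two elements lie in more than one $K_t$. Let functions $\Theta_t$ on $V^{K_t}$ be given by lists of at most $Q$ non-zero values. Then*
$$\sum_{\phi\in V^Z}\ \prod_{t=1}^k\Theta_t(\phi|_{K_t})$$
*can be computed with $h^{O(1)}(Q+n)$ operations.*

*Proof.* Using radix sort, sum each $\Theta_t$ over the coordinates that belong to no other set. If one of the resulting functions depends on all remaining coordinates, go through its entries and match them with those of the others by sorting. This covers the case $k\le2$. Otherwise each function depends on at most one coordinate, and the sum is a product of constants and of sums over a single coordinate. ∎

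## 5 The algorithms

Let $a_i(v)$, for $i\in[h]$ and $v\in V$, be weights in a commutative ring. Let $f_{ij}(u,v)=f_{ji}(v,u)$ be further weights that vanish unless $u=v$ or $uv\in E(G)$. We will compute
$$\mathcal Z=\sum_{\phi\colon[h]\to V}\ \prod_i a_i(\phi(i))\prod_{i<j}\big(1+f_{ij}(\phi(i),\phi(j))\big).$$
Multiplying out gives
$$\mathcal Z=\sum_{D}\sum_{\phi}\ \prod_i a_i(\phi(i))\prod_{ij\in E(D)}f_{ij}(\phi(i),\phi(j)), \tag{4}$$
where $D$ ranges over all graphs on $[h]$. Only pairs in which $\phi$ fits $D$ contribute. There are $2^{\binom h2}$ graphs $D$, so we must sum over them without listing them.

### The tables

We use two tables. Each entry is a sum over pairs $(D,\phi)$, where $\phi$ extends a given partial map $\psi$ and fits $D$. A pair contributes the $f$-weights of the edges of $D$ and the $a$-weights of the vertices in the first argument of the table.

- **Caps.** For $0<|C|<\rho$ and $\psi\colon B\to V$ with $B\cap C=\varnothing$, the entry $\Phi(C,\psi)$ sums over the pairs on $C\cup B$ with the following properties: $B\prec C$, every edge meets $C$, the graph $D[C]$ is connected, and every vertex of $B$ has a neighbour.
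- **Blocks.** For $z\in M$ and $\psi\colon O+z\to V$ with $O\cap M=\varnothing$, the entry $\Psi(M,z,\psi)$ sums over the pairs on $M\cup O$ with the following properties: $O\prec z\prec M-z$, every edge meets $M$, the graph $D[M]$ is connected, all components of $D[M]-z$ have fewer than $\rho$ vertices, and every vertex of $O$ has a neighbour.

We store an entry only if its sum has at least one term. It is filed in the *bucket* of the image of the $\prec$-largest vertex in the domain of $\psi$. The entries $\Phi(C,\varnothing)$ are kept separately.

**Lemma 6.** *Both tables can be computed with $(h\lambda)^{O(h)}n$ operations.*

*Proof.* Every bucket holds $(h\lambda)^{O(h)}$ entries by Lemma 4. For $\Phi$, apply that lemma with $M=C+z$, where $z$ is the largest vertex of $B$. We keep each bucket as a balanced search tree.

An entry of $\Psi$ vanishes unless $O\prec z$. If $O\prec z$, then
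$$\Psi(\{z\},z,\psi)=a_z(\psi(z))\prod_{b\in O}f_{zb}(\psi(z),\psi(b)).$$
If moreover $|M|>1$, fix $c\in M-z$ and split off the component of $D[M]-z$ that contains $c$. This gives
$$\Psi(M,z,\psi)=\sum_{\substack{c\in C\subseteq M-z\\ |C|<\rho}}\ \sum_{O_1\cup O_2=O}\Phi(C,\psi|_{O_1+z})\,\Psi(M\setminus C,z,\psi|_{O_2+z}).$$
Finally, splitting by the smallest vertex of $C$ gives
$$\Phi(C,\psi)=\sum_{z\in C}\sum_{v\in V}\Psi(C,z,\psi\cup\{z\mapsto v\}).$$

We evaluate these equations by increasing size of the first argument. The first needs only $\psi(z)$ and its left neighbours, of which there are at most $\lambda$ by (3). The second is evaluated by going through all pairs of entries within each bucket. For the third, each stored entry of $\Psi$ is added to the one entry of $\Phi$ to which it contributes. ∎

### Counting induced subgraphs

**Lemma 7.** *The sum $\mathcal Z$ can be computed with $(h\lambda)^{O(h)}n$ operations.*

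*Proof.* A *shape* consists of a set $Z\subseteq[h]$ and a partition of $[h]$ into sets $M_z$, one for each $z\in Z$ and containing it, and further *loose* sets of size less than $\rho$. There are $h^{O(h)}$ shapes. We claim that
$$\mathcal Z=\sum_{\text{shapes}}\ \prod_{C\text{ loose}}\Phi(C,\varnothing)\ \sum_{(O_z)}\ \sum_{\phi\in V^Z}\ \prod_{z\in Z}\Psi(M_z,z,\phi|_{O_z+z}). \tag{5}$$
Here $(O_z)_{z\in Z}$ ranges over the out-neighbourhoods of those acyclic digraphs on $Z$ whose sources $s$ all satisfy $|M_s|\ge\rho$.

Indeed, a term $(D,\phi)$ of (4) determines its core, its blocks, its loose components and its block digraph. Give each edge inside the core to the block of its larger end. Give every other edge to the block or loose set containing its ends outside the core. This factors the term into one term of each table entry in (5).

Conversely, choose one term from each entry and unite them. They share no edges. In the resulting pair $(D,\phi)$ the components of $D-Z$ are small caps, and Definition 4 returns the given blocks, loose sets and digraph. By Lemma 3, $Z$ is the core. The two constructions are mutually inverse, which proves (5).

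Fix a shape. If $Z=\varnothing$ the inner sums equal 1, so assume otherwise. There are too many digraphs to list, so we group them. The *certificate* of a digraph consists of

- its sources $s_1<\dots<s_k$;
- for each $t$, the set $K_t$ of vertices reachable from $s_t$;
- for each $b\in K_t-s_t$, the in-neighbour $\pi_t(b)$ of $b$ in $K_t$ that is least as an integer.

The sets $K_t$ cover $Z$, each source lies in only one of them, and $\pi_t$ is the parent function of a tree on $K_t$ with root $s_t$. We list all data with these properties and with $|M_{s_t}|\ge\rho$ for every $t$. Then $k\le5$, so there are $h^{O(h)}$ of them, and the sets $K_t$ satisfy the hypothesis of Lemma 5.

An acyclic digraph has a given certificate if and only if each $O_z\subseteq Z-z$ is *allowed*. This means that $O_z$ contains no $s_t$, and that for every $t$ with $z\in K_t$,
$$\pi_t^{-1}(z)\subseteq O_z\subseteq K_t\qquad\text{and}\qquad \pi_t(b)\le z\ \text{ for all }b\in O_z .$$
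These conditions concern each $O_z$ separately. Acyclicity need not be imposed, since the product in (5) vanishes unless $O_z\prec z$ for all $z$. The digraphs with this certificate therefore contribute
$$\sum_{\phi\in V^Z}\prod_{z\in Z}\Psi_z^*(\phi),\qquad\text{where }\ \Psi^*_z(\phi)=\sum_{O\text{ allowed for }z}\Psi(M_z,z,\phi|_{O+z}). \tag{6}$$
If $z\in K_t$, then $\Psi_z^*(\phi)$ depends only on $\phi|_{K_t}$.

For each $t$ we list a set $R_t\subseteq V^{K_t}$ that contains $\phi|_{K_t}$ for every non-zero term of (6). Choose $\phi(s_t)\in V$ freely and descend the tree $\pi_t$. At a vertex $z$ whose image is known, the images of its children must be a restriction of a map $\psi$ for which $\Psi(M_z,z,\psi)$ is stored in the bucket of $\phi(z)$. We read these restrictions off the bucket. By Lemma 4, applied with $O=\pi_t^{-1}(z)$, there are at most $(2h\lambda)^{2|M_z|+|\pi_t^{-1}(z)|}$ distinct ones. The blocks are disjoint and so are the sets of children. Hence $|R_t|\le(2h\lambda)^{3h}n$.

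Assign each $z\in Z$ to one set $K_t$ containing it. Let $\Theta_t$ be the product of the functions $\Psi^*_z$ assigned to $K_t$ on $R_t$, and zero elsewhere. Lemma 5 now evaluates (6) within the claimed bound. ∎

**Theorem 2.** *Given a graph $H$ on $h\ge3$ vertices and a graph $G$ on $n$ vertices, the number of induced subgraphs of $G$ isomorphic to $H$ can be computed deterministically in time*
$$\big(h\cdot d_{\lfloor h/3\rfloor}(G)\big)^{O(h)}\,n .$$
*The same holds for subgraphs, and for vertex-coloured graphs.*

*Proof.* Compute the ordering by Theorem 1 and apply Lemma 7 over $\mathbb Z[\xi]$. Put $a_i(v)=1$ and $f_{ij}(u,u)=-1$. For $uv\in E(G)$, put $f_{ij}(u,v)=\xi$ if $ij\in E(H)$, and $f_{ij}(u,v)=-1$ otherwise.

A map contributes zero to $\mathcal Z$ unless it is injective and sends non-edges to non-edges. In that case it contributes $(1+\xi)^e$, where $e$ is the number of edges of $H$ that it sends to edges. So the coefficient of $\xi^{|E(H)|}$ counts the induced embeddings. We divide by the number of automorphisms of $H$, found by brute force.

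For subgraphs, put $f_{ij}(u,v)=0$ when $ij\notin E(H)$ and $u\ne v$. For colours, let $a_i(v)$ indicate that $i$ and $v$ have the same colour, and divide by the number of colour-preserving automorphisms. ∎

### Homomorphisms and detection

The factor $h^{O(h)}$ came from letting $D$ vary. For a single graph $D$ it can be avoided.

**Theorem 3.** *Let $d=d_{\lfloor h/3\rfloor}(G)$. The sum of $\prod_i a_i(\phi(i))$ over all homomorphisms $\phi\colon H\to G$ can be computed deterministically with $d^{O(h)}n$ operations. In particular, homomorphisms can be counted in time $d^{O(h)}n$.*

*Proof.* Take $D=H$ throughout. For a connected set $C$ with $|C|<\rho$ and a map $\psi\colon N(C)\to V$, let $\Phi_H(C,\psi)$ be the sum of $\prod_{i\in C}a_i(\phi(i))$ over the extensions $\phi$ of $\psi$ to $C$ that satisfy $N(C)\prec C$ and send all edges meeting $C$ to edges. We use buckets as before.

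Split this sum by the smallest vertex $z$ of $C$ and its image $v$. Such a part vanishes unless $N(C)\prec z$. If $N(C)\prec z$, it is the product of $a_z(v)$, the adjacency indicators of the edges from $z$ to $N(C)$, and the entries of $\Phi_H$ for the components of $H[C]-z$. We join these factors one at a time, using the left neighbours and the bucket of $v$.

For each intermediate result, the tree $T$ of Lemma 4 can be fixed in advance as a subgraph of $H$, so the result has at most $(2\lambda)^{2h}$ entries. For the same reason every bucket has size $\lambda^{O(h)}$. The table is thus computed with $\lambda^{O(h)}n$ operations.

We now group the homomorphisms only by their core $Z$, their sources $s_1<\dots<s_k$ and the reachable sets $K_1,\dots,K_k$. There are $2^{O(h)}$ groups. Fix one. Loose components of $H-Z$ contribute constant factors.

Call the edges of $H[Z]$, and the non-empty sets $N(C)$ for components $C$ of $H-Z$, the *scopes*. Each scope $e$ carries a factor that depends on $\phi|_e$, namely an adjacency indicator or an entry of $\Phi_H$. The block digraph has arcs from the $\prec$-largest vertex of each scope to its other vertices.

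The block of a source consists of the source and all adjacent components, so the size condition of Lemma 3 does not depend on $\phi$. A group is empty, and we discard it, unless all of the following hold: the size condition is met, the sets $K_t\ni s_t$ cover $Z$ and satisfy the hypothesis of Lemma 5, and every scope lies in some $K_t$. The block digraph then has the prescribed sources and reachable sets if and only if:

1. for every scope $e$ and every $t$, if $\max_\prec e\in K_t$ then $e\subseteq K_t$, and if $s_t\in e$ then $s_t=\max_\prec e$;
2. for every $t$, all of $K_t$ is reachable from $s_t$ through the arcs of scopes contained in $K_t$.

For a given scope $e$, the first condition depends only on $\phi|_e$. For a given $t$, the second depends only on $\phi|_{K_t}$. The total weight of the group therefore has the form required by Lemma 5. It remains to list the relevant maps $\phi|_{K_t}$.

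Choose $\phi(s_t)$ freely. Repeatedly *process* the $\prec$-largest unprocessed vertex $z$ whose image is known, as follows. Take the scopes inside $K_t$ that contain $z$ and no processed vertex. Join their factors, using only entries in which $z$ is largest and has the known image. Then branch over the distinct restrictions of the result to the set $O'$ of those vertices of these scopes whose images are still unknown.

For a homomorphism in the group, condition 2 ensures that $K_t$ is processed in decreasing order. The scopes taken at $z$ are then exactly those whose largest vertex is $z$, so $\phi|_{K_t}$ is listed.

Let $M$ consist of $z$ and the components whose scopes are taken at $z$. By Lemma 4 with a fixed tree $T\subseteq H$, the step has at most $(2\lambda)^{2|M|+|O'|}$ branches. Along any branch the sets $M$ are disjoint, and so are the sets $O'$. Hence at most $(2\lambda)^{3h}n$ maps are listed, and Lemma 5 completes the proof. ∎

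Detection follows by colour-coding [1], in the form of [2], combined with random separation [7].

**Corollary 2.** *Whether $G$ contains $H$ as an induced subgraph, or as a subgraph, can be decided in time $d^{O(h)}n$ by a randomised algorithm. It has no false positives and errs with probability at most $1/2$.*

*Proof.* Take a degeneracy ordering, in which each vertex has at most $\delta$ left neighbours for some $2\le\delta\le2d$. Keep each vertex with probability $1/\delta$, and give each kept vertex a uniformly random colour from $[h]$. Let $x(v)$ be the number of kept left neighbours of $v$.

For each $I\subseteq[h]$, apply Theorem 3 with $a_i(v)=\xi^{x(v)}$ for kept vertices with colour in $I$, and $a_i(v)=0$ otherwise. Inclusion-exclusion over $I$ yields the total weight of the homomorphisms that use all $h$ colours. These are injective. For an image $W$ we have
$$\sum_{v\in W}x(v)\ge|E(G[W])|\ge|E(H)|.$$
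So a non-zero coefficient of $\xi^{|E(H)|}$ certifies an induced copy.

A fixed induced copy contributes to this coefficient if it is kept, receives all colours, and has none of its outside left neighbours kept. This happens with probability at least
$$\delta^{-h}e^{-h}(1-1/\delta)^{\delta h}\ge(4e\delta)^{-h}.$$
We repeat the experiment $\lceil(4e\delta)^h\rceil$ times. For subgraphs, keep every vertex and set $\xi=1$. ∎

## 6 Discussion

We close by examining the three features of the bound $(hd)^{O(h)}n$: the depth, the power of $d$ and the power of $h$. We give plain reductions and do not appeal to the Exponential Time Hypothesis, which two recent preprints claim to refute (see the account in [12]).

The depth is optimal unless triangles can be detected in linear time. The argument is essentially the one in [21].

**Proposition 1.** *Let $h\ge6$ and $\rho=\lfloor h/3\rfloor$. If induced copies of every $h$-vertex pattern can be detected in linear time on hosts with $d_{\rho-1}(G)\le4$, then triangles can be detected in linear time in all graphs.*

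*Proof.* Replace each edge of a graph $F$ by a path of length $\rho$. The result has an induced cycle of length $3\rho$ if and only if $F$ has a triangle. It has $d_{\rho-1}=2$, since a shorter path cannot join two original vertices and all other vertices have degree two. Now add $h-3\rho\le2$ universal vertices to both the host and the cycle. Each raises $d_{\rho-1}$ by at most one, and none lies on an induced cycle of length at least six. ∎

The power of $d$ cannot become $o(h)$ unless $h$-cliques can be found in time $f(h)\,n^{o(h)}$, simply because $d\le n$. Corollary 1 is unconditionally tight up to the constant in the exponent, as regular graphs of large girth show [13].

This leaves the factor $h^{O(h)}$. Theorem 3 and Corollary 2 remove it for homomorphisms and for detection. Removing it from exact counting would have a strong consequence.

**Proposition 2.** *Consider binary constraint satisfaction instances with $k$ variables, domain $[k]$ and a simple 3-regular constraint graph. Their solutions can be counted using $4^kk^{O(1)}$ time and calls to induced subgraph counting. In each call $h=O(k)$, $n=k^{O(1)}$, and $d_r(G)=O(\log k)$ for all $r$. With vertex colours one can achieve $d_r(G)=2$.*

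*Proof.* Number the constraints at each variable $1,2,3$. For $N\ge k$, build a host $G_N$ with a *hub* of colour $0$ for each variable $x$. For $p\in[3]$ and $a\in[k]$, attach to this hub a set $Y_{x,p,a}$ of $N$ vertices of colour $(p,a)$. If a constraint has number $p$ at $x$ and number $p'$ at $y$, add one edge between $Y_{x,p,a}$ and $Y_{y,p',b}$ for each pair $(a,b)$ that it permits. Since $N\ge k$, these edges can be chosen to form a matching.

Non-hubs have degree at most two. Every path from a hub to another hub meets one of its three neighbours in the constraint graph. So in any graph with a subdivision in $G_N$, each hub is adjacent to at most three hubs. It follows that $d_r(G_N)=2$.

For each of the at most $4^k$ multisets of $k$ values, form a pattern with one star for each member $a$. Its centre has colour $0$ and its leaves have colours $(1,a),(2,a),(3,a)$. An induced copy chooses an assignment $\alpha$ with that multiset of values, and for each constraint two non-adjacent vertices from the corresponding sets $Y$. Summing over all multisets, we obtain
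$$\sum_{\alpha}\ \prod_{\text{constraints }e}\big(N^2-[\alpha\text{ satisfies }e]\big).$$
This is a polynomial of degree $3k/2$ in $N^2$. We interpolate it from $N=k,\dots,5k/2$. Its constant term is the number of solutions, up to sign.

To remove the colours, take an even $q\ge6$ with $q=O(\log k)$ and $\binom q{q/2}\ge3k+1$. Add a clique $Q=\{1,\dots,q\}$ to both graphs. Give each colour its own $q/2$-subset of $Q$, and join the vertices of that colour to it. Also add to both graphs *marker* vertices with neighbourhoods $\{1\}$ and $\{i,i+1\}$ for $1\le i<q$.

Outside $Q$ the host is triangle-free, and each vertex has at most $q/2<q-2$ neighbours in $Q$. Hence $Q$ is its only $q$-clique, and every induced embedding maps $Q$ onto $Q$. The embedding then preserves the number of neighbours in $Q$, so it maps markers to markers. This forces it to fix $Q$ pointwise, and therefore to preserve colours. The number of copies is unchanged, and $d_r\le2+q$. ∎

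An algorithm with running time $d^{O(h)}n^{O(1)}$ for exact induced counting would thus solve these instances in time $2^{O(k\log\log k)}$. For coloured patterns it would solve them in time $2^{O(k)}$. Exhaustive search takes time $2^{O(k\log k)}$, and we know of no algorithm that meets either of the smaller bounds. The exact complexity of sparse constraint satisfaction is a well-known open question [5, 16]. Proposition 2 is therefore evidence against the bound $d^{O(h)}n$ and not a disproof of it. It also leaves open whether uncoloured patterns can be counted exactly in time $2^{o(h\log h)}n$ when $d$ is constant.

Finally, our results are asymptotic. We have not implemented the algorithms, and the constants in the exponents are large. When the pattern is very small and a good ordering is supplied, the bound of [23] for that setting, which has exponent $h-1$ in the colouring number, can be the better one.
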